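\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mmu}{\boldsymbol{\mu}}

\begin{document}

\title{Equations for some normal abelian surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lazarsfeld and Moretti showed that the Jacobian of $y^2=x^5+1$ is birational to a normal surface of degree ten in $\PP^3$, and that this example moves in a one-parameter family. We give a short elementary proof by writing down the curves and the surfaces. The argument applies at once to every smooth member of an explicit family.
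\end{abstract}

\maketitle

\setlength{\parskip}{.1in minus .03in}

\section*{Introduction}

The aim of this note is to show by a short computation that certain abelian surfaces have normal birational models in $\PP^3$.

A general projection of a smooth complex surface to $\PP^3$ usually has a double curve, and it is an old problem to decide when some other birational model in $\PP^3$ has only finitely many singular points. For abelian surfaces, Nakamura and Umezu \cite{NU} excluded such models in degree at most five. The first examples were found recently by Chen, Lazarsfeld and Moretti \cite{CLM}, who went on to construct surfaces of other kinds that have no normal model \cite{CLM2}. The main result of \cite{CLM}, Theorem B there, is that the Jacobian of $y^2=x^5+1$ is birational to a normal decic. They also sketch a proof of the same statement for the general member of a one-parameter deformation of this curve.

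We prove both assertions in an explicit form. Put $\zeta=\exp(2\pi i/5)$ and $\kappa=(3-\sqrt5)/2$, and consider the five quadratic forms
\[
q_j \ = \ \kappa\,\zeta^{j}XY+\zeta^{2j}XZ+\zeta^{3j}YZ+\zeta^{4j}Z^2 \qquad (1\le j\le 5).
\]
Fix a general linear form $L=L(X,Y,Z)$. All that is required is that the line $L=0$ meet the curve $q_1\cdots q_5=0$ in ten distinct points.

\begin{theoremalpha}\label{Main}
Let $t$ be any complex number with $t^5\neq1$. Then
\[
C_t \ : \quad y^2 \ = \ 4x^5+(1+5tx+5t^2x^2)^2
\]
is a curve of genus two, and its Jacobian is birational to
\[
S_t \ = \ \Big\{\, W^5L^5 \ = \ \prod_{j=1}^5\,(q_j+tWL)\,\Big\} \ \subseteq \ \PP^3 ,
\]
which is a normal surface of degree $10$. The family $\{C_t\}$ is not isotrivial.
\end{theoremalpha}

\noindent After rescaling $x$, the curve $C_0$ is $y^2=x^5+1$. So the case $t=0$ gives \cite[Theorem B]{CLM}.

The proof in \cite{CLM}, which grew out of an example of Artal Bartolo, Cogolludo-Agust\'in and Libgober \cite{ACL}, goes through the quotient $\Jac(C_0)/\mmu_5$. One resolves its singularities and computes the branching along the exceptional curves. One then locates and contracts ten curves, and applies Castelnuovo's rationality criterion. The deformation needs a separate cohomological argument.

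Our proof uses none of these steps. It starts from the fact that the three equations
\[
\sum a_j=\alpha, \qquad \sum a_ja_{j+2}=\beta, \qquad a_1a_2a_3a_4a_5=1
\]
define an open piece of a genus two Jacobian. When $\alpha^2=5\beta$, the first two cut out a quadric cone. We parametrize the cone and substitute into the third equation, and the result is $S_t$. Normality is then read off from three plane sections.

Several ingredients are borrowed. The three equations describe the level sets of the periodic five-particle Volterra lattice, and Fernandes and Vanhaecke \cite{FV} identified the general level set with an affine part of a Jacobian. We need special level sets, and we give a direct proof in a few lines. It uses the Jacobi--Mumford description of divisors by pairs of polynomials \cite{Mumford}, in coordinates suggested by Stieltjes continued fractions (cf.\ \cite{HRV}). From \cite{CLM} we take the two-parameter family of curves, the idea of making a quadric singular, and the passage to $\PP^3$ by stereographic projection followed by writing the covering coordinate as $WL$. What is new here is the observation that the Volterra equations supply the quadric directly, and the proof that results.

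The note is organized as follows. The three equations are derived in \S\ref{Jacobian.Section}, and Theorem \ref{Main} is proved in \S\ref{Normal.Section}. Section \ref{Complements}, on which the Theorem does not depend, recovers two further statements of \cite{CLM}: the description of $\Jac(C_0)/\mmu_5$, and the example of degree nine.

\subsection*{AI use} This note was prepared by an AI system, Claude. No step relies on machine computation.

\section{The genus two Jacobian}\label{Jacobian.Section}

\subsection{Set-up: divisors of degree two}
Let $h=1+\alpha x+\beta x^2$, where $\alpha,\beta\in\CC$ are such that $4x^5+h^2$ has no multiple root. Let $C$ be the smooth projective curve of genus two given by $y^2=4x^5+h^2$. With $y=2z-h$, its affine equation becomes
\begin{equation}\label{Curve}
z^2-h(x)\,z-x^5 \ = \ 0 .
\end{equation}
We use the standard facts that $\Sym^2C$ is a smooth irreducible surface birational to $\Jac(C)$, and that it is the Hilbert scheme of length two subschemes of $C$ \cite[\S\S3, 5]{Milne}.

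Let $U\subseteq\Sym^2C$ be the open set of divisors $D$ on the affine curve \eqref{Curve} for which $x,x^2$ is a basis of $\OO_D$. Expanding $1$ and $z$ in this basis, we see that $D$ is cut out in the plane by equations $R(x)=0$, $z=f(x)$, for unique polynomials
\[
R \ = \ 1+r_1x+r_2x^2, \qquad f \ = \ f_1x+f_2x^2 .
\]
Here $r_2\ne0$, since otherwise $xR=0$ would be a relation between $x$ and $x^2$. Conversely, any such pair with $r_2\neq0$ defines a subscheme of the plane whose coordinate ring has basis $x,x^2$. It lies on $C$ if and only if
\begin{equation}\label{Congruence}
f^2-hf-x^5 \ \equiv \ 0 \pmod R .
\end{equation}
The same holds for families of divisors over any $\CC$-algebra, with $r_2$ a unit. Thus $U$ is the subscheme of $\{r_2\ne0\}\subseteq\AAA^4_{r_1,r_2,f_1,f_2}$ defined by \eqref{Congruence}.

\subsection{Three equations}
From now on the index $j$ is read modulo $5$.

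\begin{proposition}\label{Volterra}
The subscheme $V\subseteq\AAA^5$ defined by
\begin{equation}\label{Three}
\sum_j a_j=\alpha, \qquad \sum_j a_ja_{j+2}=\beta, \qquad a_1a_2a_3a_4a_5=1
\end{equation}
is isomorphic to an open subscheme of $\Sym^2C$. In particular it is smooth.
\end{proposition}

\begin{proof}
To a point of the four-dimensional torus $\{a_1\cdots a_5=1\}$ attach the polynomials
\begin{align*}
R \ &= \ (1+a_1x)(1+a_3x)+a_2x,\\
f \ &= \ a_4x\,(1+a_1x+a_2x),\\
g \ &= \ a_5x\,(1+a_3x+a_2x).
\end{align*}
The map $a\mapsto(R,f)$ embeds the torus as an open subset of $\{r_2\ne0\}$, because it is inverted by solving successively
\[
a_4=f_1, \qquad a_3=r_1-\frac{f_2}{f_1}, \qquad a_1=\frac{r_2}{a_3}, \qquad a_2=\frac{f_2}{f_1}-a_1 .
\]
So we only have to express \eqref{Congruence} in terms of the $a_j$. We compute over the coordinate ring of the torus.

Modulo $R$ we may replace $a_2x$ by $-(1+a_1x)(1+a_3x)$. This gives
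\[
f \ \equiv \ -a_3a_4x^2(1+a_1x), \qquad g \ \equiv \ -a_1a_5x^2(1+a_3x),
\]
and hence $fg\equiv-a_1a_2a_3a_4a_5\,x^5=-x^5$. Since $x$ is a unit modulo $R$, so is $f$. On the other hand, adding the three polynomials gives
\[
R+f+g \ = \ 1+\Big(\sum a_j\Big)x+\Big(\sum a_ja_{j+2}\Big)x^2 .
\]
Therefore, modulo $R$,
\begin{align*}
f^2-hf-x^5 \ &\equiv \ f\cdot(R+f+g-h)\\
&= \ xf\cdot\Big[\Big(\sum a_j-\alpha\Big)+\Big(\sum a_ja_{j+2}-\beta\Big)x\Big].
\end{align*}
Now $xf$ is a unit modulo $R$, and $1,x$ is a basis. So \eqref{Congruence} defines the same subscheme of the torus as the first two equations in \eqref{Three}.
\end{proof}

\begin{remark}
The formulas come from the product of the five matrices $\left(\begin{smallmatrix}1&a_jx\\1&0\end{smallmatrix}\right)$. The equations \eqref{Three} say that its characteristic polynomial is the left side of \eqref{Curve}.
\end{remark}

\section{Construction of the normal surfaces}\label{Normal.Section}

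We now prove Theorem \ref{Main}. Take $\alpha=5t$ and $\beta=5t^2$, with $t^5\ne1$.

\subsection{The curves $C_t$}
Write $s=tx$ and $P=4x^5+h^2$, so that $h=1+5s+5s^2$. Expanding, one finds
\begin{align*}
P \ &= \ (1+4s)(1+3s+s^2)^2+4(1-t^5)x^5,\\
5P-x\,\tfrac{dP}{dx} \ &= \ 5h\,(1+3s+s^2).
\end{align*}
As $h(0)=1$, neither $x$ nor $h$ vanishes at a root of $P$. At a multiple root the second identity would give $1+3s+s^2=0$, and then the first would give $t^5=1$. Hence $C_t$ has genus two, and Proposition \ref{Volterra} applies.

The first identity also shows that as $t\to1$, two branch points of $C_t$ collide at a root of $1+3x+x^2$, while two others tend to $-1/4$ and $\infty$. The cross-ratio of these four points degenerates, so the family is not isotrivial.

\subsection{The quadric cone}
Make the invertible linear change of variables
\[
a_j \ = \ c_0+\zeta^jc_1+\zeta^{2j}c_2+\zeta^{3j}c_3+\zeta^{4j}c_4 .
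\]
Then $\sum a_j=5c_0$ and
\[
\sum a_ja_{j+2} \ = \ 5\big(c_0^2+(\zeta^2+\zeta^3)\,c_1c_4+(\zeta+\zeta^4)\,c_2c_3\big).
\]
Since $\kappa=-(\zeta+\zeta^4)/(\zeta^2+\zeta^3)$, the first two equations in \eqref{Three} define the cone
\[
N \ = \ \{\,c_0=t,\ \ c_1c_4=\kappa\,c_2c_3\,\}.
\]

Let $\Omega=\{WLZ\ne0\}\subseteq\PP^3$, and map $\Omega$ to $N$ by
\[
(c_1,c_2,c_3,c_4) \ = \ \frac{1}{WL}\,\big(\kappa XY,\ XZ,\ YZ,\ Z^2\big).
\]
This is an isomorphism onto the open set where $c_4\,L(c_2,c_3,c_4)\ne0$. Indeed, in the chart $Z=1$ its inverse is $X=c_2/c_4$, $Y=c_3/c_4$, $W=1/L(c_2,c_3,c_4)$. On $\Omega$ we have
\[
a_j \ = \ t+\frac{q_j}{WL},
\]
so the remaining equation $a_1\cdots a_5=1$ becomes the equation of $S_t$. By Proposition \ref{Volterra}, we conclude that \emph{$S_t\cap\Omega$ is isomorphic to an open subscheme of $\Sym^2C_t$}. In particular $S_t$ is smooth away from the planes $W=0$, $L=0$ and $Z=0$.

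\subsection{Conclusion}
The conics $q_j=0$ are distinct. They are also smooth: the discriminant of $aXY+bXZ+cYZ+dZ^2$ is a non-zero multiple of $a(bc-ad)$, which for $q_j$ equals $\kappa(1-\kappa)\zeta^j$. So a general line $L=0$ does meet their union in ten distinct points. Such a line misses $[1,0,0]$ and $[0,1,0]$, which lie on all five conics. Thus both $X$ and $Y$ occur in $L$.

We can now see that each of the three planes cuts $S_t$ in a reduced curve.
\begin{itemize}
\item On $W=0$ the equation is $q_1\cdots q_5=0$. This gives five distinct smooth conics.
\item On $L=0$ the equation is again $q_1\cdots q_5=0$. By the choice of $L$, this gives ten distinct lines.
\item On $Z=0$ the equation is $(1-t^5)(WL)^5=(\kappa XY)^5$. This gives five distinct conics $XY=\lambda\,W L(X,Y,0)$, where $\lambda^5=(1-t^5)/\kappa^5\ne0$. They are irreducible because $L(X,Y,0)$ is prime to $XY$.
\end{itemize}
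A singular point of $S_t$ is singular on every plane section through it, and a reduced curve has finitely many singular points. Hence the decic $S_t$ has finite singular locus. It is therefore irreducible, since two components would meet along a curve, and it is normal by Serre's criterion. Its open subset $S_t\cap\Omega$ is non-empty and is also open in $\Sym^2C_t$, so $S_t$ is birational to $\Jac(C_t)$. This proves Theorem \ref{Main}. \qed

\section{Two complements}\label{Complements}

\subsection{The quotient by $\mmu_5$}
In \cite{CLM} the normal model is deduced from a description of the quotient, Theorem 2.2 of that paper. This description also follows from our equations. Take $t=0$ and $A=\Jac(C_0)$, let $\mmu_5$ act through $x\mapsto\zeta x$, and let $M$ be the minimal resolution of $A/\mmu_5$. Consider the smooth quadric
\[
\Sigma \ = \ \Big\{\sum a_j=\sum a_ja_{j+2}=0\Big\} \ = \ \{c_0=0,\ c_1c_4=\kappa c_2c_3\} \ \subseteq \ \PP^4 .
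\]
As $\kappa\ne1$, none of the hyperplanes $a_j=0$ is tangent to $\Sigma\cong\PP^1\times\PP^1$. So they cut out five distinct smooth curves $B_j$ of type $(1,1)$.

\begin{proposition}
The map $[a_1,\dots,a_5]$ is a birational morphism $M\lra\Sigma$. Over $\Sigma$, the quotient map $A\lra A/\mmu_5$ is represented by the cyclic covering $T^5=a_1\cdots a_5$, whose branch divisor $B=\sum B_j$ is reduced.
\end{proposition}

\begin{proof}
The map $\Sym^2C_0\lra A$ is an isomorphism away from the pencil of fibres of $x$, and none of these lies in $U$. So $V$ is open in $A$. Since $R$ and $f$ involve only the products $a_jx$, the group $\mmu_5$ acts on $V$ by scalar multiplication. Hence $V/\mmu_5=\Sigma\setminus B$. This proves everything except that $M\dra\Sigma$ is a morphism, and for that it suffices to show that its inverse contracts no $B_j$.

The fifth power of a non-zero holomorphic $2$-form on $A$ descends to a $5$-canonical form $\eta$, with no zeros or poles on the smooth locus of $A/\mmu_5$. Its divisor on $\Sigma$ is supported on $B$ and has type $(-10,-10)$. The cyclic shift of the $a_j$ is an automorphism of $V$, hence of the variety $A$, so it multiplies $\eta$ by a constant. It follows that $\eta$ has a double pole along each $B_j$.

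Next, $\mmu_5$ acts on $dx/y$ and $x\,dx/y$ with weights $1$ and $2$. So each singular point of $A/\mmu_5$ has type $\frac15(1,2)$, and is resolved by a $(-3)$-curve $\Gamma_i$ and a $(-2)$-curve $\Gamma_i'$ meeting transversely at one point. By adjunction the divisor of $\eta$ on $M$ is $-\sum(2\Gamma_i+\Gamma_i')$. The polar divisor thus has multiplicity at most $3$ at every point. If we blow up a point, then $\eta$ vanishes to order at least $5-3$ along the new curve, and the bound on multiplicities persists. Hence $\eta$ has no pole along any curve exceptional over $M$, and no $B_j$ is contracted.
\end{proof}

\subsection{The self-product of an elliptic curve}
Proposition A of \cite{CLM} can also be checked directly. The argument is the classical computation of the Jacobian of a diagonal cubic. (We do not revisit the companion example with $j=1728$.)

\begin{proposition}
Let $E$ be the elliptic curve with $j$-invariant $0$, and put
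\[ F \ = \ (X^3-Y^3)(Y^3-Z^3)(Z^3-X^3). \]
If $Q(X,Y,Z)$ is a quadratic form vanishing at no singular point of the curve $F=0$, then $S=\{W^3Q^3=F\}\subseteq\PP^3$ is normal and birational to $E\times E$.
\end{proposition}

\begin{proof}
At a singular point of $S$, the $W$-derivative gives $WQ=0$, and the other derivatives then give $\nabla F=0$. So either $X=Y=Z=0$, or else $[X,Y,Z]$ is one of the finitely many singular points of $F=0$ and $W=0$. Thus $S$ is normal.

On $S$ the functions $(u,v,w)=(Y^3-Z^3,\,Z^3-X^3,\,X^3-Y^3)/(WQ)$ satisfy
\[
u+v+w=0, \qquad uvw=1, \qquad uX^3+vY^3+wZ^3=0 .
\]
Conversely, for general $[X,Y,Z]$ the two linear equations determine $(u,v,w)$ up to a scalar, and the scalar recovers $W$. So $S$ is birational to the family of smooth cubics given by the third equation, over the curve $uv(u+v)=-1$. This base is an affine part of $E$.

Realize $E$ as the Fermat cubic. A choice of cube roots of $u,v,w$ with product $1$ gives an isomorphism $\phi=[u^{1/3}X,v^{1/3}Y,w^{1/3}Z]$ from the fibre to $E$. Another choice changes $\phi$ by a diagonal matrix of cube roots of unity with determinant $1$. Such a matrix is either scalar or has no fixed point on $E$, so it acts by a translation. Therefore $p\mapsto\phi(p)-\phi([1,1,1])$ does not depend on the choice, and it trivializes the family.
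\end{proof}

\end{document}
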